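\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\usepackage{amssymb}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Cubical omega-categories without associativity or interchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strict omega-category can be described as a cubical set with connections and compositions obeying a short list of laws. When associativity and interchange are deleted from the list, and nothing is put in their place, the resulting structure is proved to be a weak omega-category: its admissible boxes have thin fillers and it is a saturated comical set. Conversely, every comical set is equivalent to one carrying compositions of this kind. This gives an equational definition of $(\infty,n)$-categories for all~$n$ with no coherence data. The proof uses coinduction and folding.
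\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the description of weak $\omega$-categories by operations on cubes. By a theorem of Al-Agl, Brown and Steiner~\cite{ABS}, a strict $\omega$-category amounts to a cubical set with connections and a composition in each direction, subject to certain laws. We delete two of them, associativity and interchange, and prove that what remains is a weak $\omega$-category. No associators, interchangers or higher coherence cells are postulated. They can be built from the connections, and they are automatically invertible and coherent in every dimension. We also prove that every $(\infty,n)$-category arises in this way up to equivalence. With the two laws restored this is false, already for the $3$-type of the $2$-sphere~\cite{Sim}.

Our starting point is Steiner's characterisation of strict $\omega$-categories by unique thin fillers~\cite{St}, in which the laws are deduced from uniqueness. He suggested that weak $\omega$-categories should have thin fillers without uniqueness. This led to the comical sets of Campion, Kapulkin and Maehara~\cite{CKM}. Doherty, Kapulkin and Maehara~\cite{DKM} proved that a modified form of these is equivalent to Verity's weak complicial sets~\cite{V}, which model $(\infty,n)$-categories by work of Loubaton~\cite{Lou}. Our result supplies the algebraic side of the weak form of Steiner's theorem.

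Earlier algebraic definitions include coherence as structure. It is supplied by a contraction in~\cite{Bat} and in Kachour's cubical theory~\cite{Ka}, by comparison cells in~\cite{Gr}, and by a chosen filler for each horn in~\cite{Nik}. Closest in spirit are Garner's cubical bicategories (see~\cite{FS}). There the coherence cells come from composition of squares, but the structure is two-dimensional and has operations for whole grids. That compositions and connections produce certain fillers is familiar from~\cite{St} and from cubical type theory~\cite{CCHM}. We take the folding operations from~\cite{ABS}, coinductive invertibility from \cite{Ch}, \cite{LMW} and~\cite{Rice}, and our notion of fibration from the globular one in~\cite{FHM}.

Section~\ref{S2} contains the definitions and the main result, Theorem~\ref{main}. In Section~\ref{S3} a finite calculation shows that the basic coherence cells are invertible, and in Section~\ref{S4} we deduce a homotopy extension property. Boxes are filled in Section~\ref{S5}, with one induction deferred to Section~\ref{S8}. The converse construction is in Section~\ref{S6}, and the two constructions are compared in Section~\ref{S7}.

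\section{Statement of the main result} \label{S2}

A \emph{cubical set} is a presheaf on the category of maps between the posets $\{0,1\}^n$ generated by faces, degeneracies and both kinds of connection. We often write cubes as functions of their variables. The faces $\partial_i^-$ and~$\partial_i^+$ set the $i$th variable to $0$ and~$1$, the degeneracy~$\epsilon_i$ inserts a dummy variable, and the connections of an edge are
$$(\Gamma^-x)(r,s)=x(r\vee s),\qquad(\Gamma^+x)(r,s)=x(r\wedge s).$$
A cube is \emph{constant in direction~$i$} if it is in the image of~$\epsilon_i$, and \emph{degenerate} if it is in the image of some $\epsilon_i$ or~$\Gamma_i^\alpha$. By the Eilenberg--Zilber lemma, each cube comes uniquely from a non-degenerate one by a surjective operator (see~\cite{DKLS}). A \emph{shell} is a map defined on the boundary of a cube, and a \emph{box opposite~$\partial_k^\gamma$} is a map defined on the union of the facets other than~$\partial_k^\gamma$.

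\begin{definition} \label{magma}
An \emph{$\omega$-magma} is a cubical set with an $n$-cube $x\circ_ky$ for all $n$-cubes $x,y$ such that $\partial_k^+x=\partial_k^-y$, subject to the following laws.
\begin{enumerate}
\item[(M1)] We have $\partial_k^-(x\circ_ky)=\partial_k^-x$ and $\partial_k^+(x\circ_ky)=\partial_k^+y$. Composition in one variable commutes with faces, degeneracies and connections in the other variables.
\item[(M2)] $\epsilon_k\partial_k^-x\circ_kx=x=x\circ_k\epsilon_k\partial_k^+x$.
\item[(M3)] $\Gamma_k^+x\circ_k\Gamma_k^-x=\epsilon_{k+1}x$ and $\Gamma_k^+x\circ_{k+1}\Gamma_k^-x=\epsilon_kx$.
\item[(M4)] The transport laws hold:
\begin{align*}
\Gamma_k^-(x\circ_ky)&=(\Gamma_k^-x\circ_{k+1}\epsilon_ky)\circ_k\Gamma_k^-y
 =(\Gamma_k^-x\circ_k\epsilon_{k+1}y)\circ_{k+1}\Gamma_k^-y,\\
\Gamma_k^+(x\circ_ky)&=\Gamma_k^+x\circ_k(\epsilon_kx\circ_{k+1}\Gamma_k^+y)
 =\Gamma_k^+x\circ_{k+1}(\epsilon_{k+1}x\circ_k\Gamma_k^+y).
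\end{align*}
\end{enumerate}
A \emph{cubical map} between $\omega$-magmas is a map of the underlying cubical sets. It is a \emph{homomorphism} if it preserves compositions.
\end{definition}

These are the laws of~\cite{ABS}, as listed in Section~4 of~\cite{St}, without associativity and interchange. They have two symmetries. \emph{Reversal} exchanges $-$ with~$+$ and reverses the order of factors, and \emph{reflection} reverses the order of the variables.

For an $\omega$-magma~$X$, let $X^{i,j}$ be the $\omega$-magma whose $n$-cubes are the $(i+n+j)$-cubes of~$X$, with the operations acting in the middle $n$ variables. We put $PX=X^{0,1}$. The faces in the last variable give a homomorphism $PX\to X\times X$. Its fibre over a pair of vertices is the \emph{hom} $X(a,b)$, an $\omega$-magma whose vertices are the edges from $a$ to~$b$. We write $xy$ for a composite of edges, in diagrammatic order, and $1$ for a constant edge.

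\begin{example} \label{assoc}
For composable edges $x,y,z$ the square
$$A(x,y,z)=(\epsilon_1x\circ_2\Gamma^+y)\circ_2(\Gamma^-y\circ_2\epsilon_1z)$$
is an edge from $x(yz)$ to $(xy)z$ in a hom of~$X$. It will serve as the associator.
\end{example}

\begin{definition} \label{inv}
The \emph{invertible} edges form the largest class of edges in $\omega$-magmas with the following property: for each member $e\colon a\to b$ in~$X$ there are edges $e',e''\colon b\to a$, a member $ee'\to1$ in $X(a,a)$, and a member $e''e\to1$ in $X(b,b)$.
\end{definition}

\begin{definition}
The \emph{folding operations} are given by
$$\psi_jx=(\Gamma_j^+\partial_{j+1}^-x\circ_{j+1}x)\circ_{j+1}\Gamma_j^-\partial_{j+1}^+x.$$
An $n$-cube~$x$ with $n>0$ is \emph{thin} if $\Psi x=\psi_1\ldots\psi_{n-1}x$ is an invertible edge of~$X^{0,n-1}$. An $\omega$-magma is \emph{$n$-trivial} if all its cubes of dimension greater than~$n$ are thin.
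\end{definition}

The faces of $\psi_jx$ are
\begin{equation} \label{faces}
\begin{gathered}
\partial_j^-\psi_jx=\partial_j^-x\circ_j\partial_{j+1}^+x,\qquad
\partial_j^+\psi_jx=\partial_{j+1}^-x\circ_j\partial_j^+x,\\
\partial_{j+1}^\alpha\psi_jx=\epsilon_j\partial_j^\alpha\partial_{j+1}^\alpha x,
\end{gathered}
\end{equation}
and $\psi_j$ commutes with operators in the other variables. From (M2) and~(M3),
\begin{equation} \label{folddeg}
\psi_j\epsilon_j=\psi_j\epsilon_{j+1}=\psi_j\Gamma_j^\alpha=\epsilon_j.
\end{equation}
It follows that the faces $\partial_i^\alpha\Psi x$ with $i>1$ are constant in direction~$1$.

We index the faces of an $n$-cube by words of length~$n$ in the letters $-$, $+$ and~$*$, a star denoting a free variable.

\begin{definition}
A word is \emph{$(k,\alpha)$-critical} if it has a star in place~$k$ and each sign in it is $(-)^m\alpha$, where $m$ is the number of stars strictly between that sign and place~$k$. A box opposite~$\partial_k^\gamma$ is \emph{admissible} if its $(k,-\gamma)$-critical faces are thin.
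\end{definition}

These are the admissible boxes of~\cite{St}. Next we recall the definitions of~\cite{DKM}. A \emph{marked cubical set} has a class of marked cubes of positive dimension containing the degenerate ones. The Gray product extends $\square^m\otimes\square^n=\square^{m+n}$, with $x\otimes y$ marked when $x$ or~$y$ is marked.

A cube or box is \emph{$(k,\gamma)$-comical} if the following faces are marked: those with a star in place~$k$ such that, on each side of it, the nearest letter other than~$-\gamma$ is a star or does not exist. These faces include the $(k,-\gamma)$-critical ones. A \emph{comical set} is a marked cubical set with two properties. Every $(k,\gamma)$-comical box opposite~$\partial_k^\gamma$ has a marked filler. In a $(k,\gamma)$-comical cube of dimension at least~$2$, the facet~$\partial_k^\gamma$ is marked if all the other facets are marked. A comical set is \emph{$n$-trivial} if all cubes above dimension~$n$ are marked.

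Finally, let $L$ consist of two marked squares. In each square one of the two paths of length~$2$ has marked edges, and the squares are glued along an edge~$e$ so that the other paths are $(e'',e)$ and $(e,e')$. Let $L'$ be got by marking all the edges. A comical set is \emph{saturated} if it has the extension property for the pushout products of $\partial\square^i\to\square^i$, $L\to L'$ and $\partial\square^j\to\square^j$, for all such~$L$ and all $i,j\geq0$.

\begin{theorem}[\cite{DKM}] \label{known}
Marked cubical sets have model structures, monoidal for the Gray product, whose cofibrations are the monomorphisms and whose fibrant objects are the \textup{(}saturated, $n$-trivial\textup{)} comical sets. They are Quillen equivalent to the corresponding model structures for complicial sets.
\end{theorem}

In the saturated $n$-trivial case these model structures present the homotopy theory of $(\infty,n)$-categories~\cite{Lou}. We can now state our result.

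\begin{theorem} \label{main}
\textup{(i)} In an $\omega$-magma every admissible box has a thin filler, and marking the thin cubes gives a saturated comical set. Thinness is preserved by compositions and by all cubical maps.

\textup{(ii)} For every comical set~$K$ there is a trivial fibration $K'\to K$, natural in~$K$, such that $K'$ admits an $\omega$-magma structure in which marked cubes are thin. If $K$ is saturated and $n$-trivial for some finite~$n$, then the marked cubes are exactly the thin ones.

\textup{(iii)} For $0\leq n<\infty$, the category of $n$-trivial $\omega$-magmas and cubical maps, localised at the weak equivalences of comical sets, is the homotopy theory of $(\infty,n)$-categories. With no bound on dimensions, a cubical set admits a comical marking if and only if it is a retract, as a cubical set, of an $\omega$-magma.
\end{theorem}

\begin{remark}
The morphisms in~(iii) are arbitrary cubical maps, so weak functors need no coherence data either. We make no claim about the localisation of the smaller category of homomorphisms.
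\end{remark}

\section{Invertible edges} \label{S3}

From now on we say magma for $\omega$-magma. We regard a square~$\alpha$ as an edge of~$PX$ from $f=\partial_1^-\alpha$ to $g=\partial_1^+\alpha$, with \emph{sides} $u=\partial_2^-\alpha$ and $v=\partial_2^+\alpha$. Composable edges give edges of~$PX$
$$G(x,y)=\Gamma^-x\circ_2\epsilon_1y\colon xy\to y,\qquad
G'(x,y)=\epsilon_1x\circ_2\Gamma^+y\colon x\to xy.$$

Let $M_m(a,b)\subset PX\times_X\ldots\times_XPX$ be the magma of paths of length~$m$ with constant ends $a$ and~$b$. Each bracketing gives a cubical map $M_m(a,b)\to X(a,b)$. An edge~$x$ gives an edge
$$\tau_x=(\Gamma^+x,\Gamma^-x)\colon(1,x)\to(x,1)$$
of~$M_2$. An expression in which $x$ has been split into variables $x_1,x_2$ defines a cubical map on~$M_2$, and we enclose it in square brackets to denote the image of~$\tau_x$. Thus $A(x,y,z)=[(xy_1)(y_2z)]$, and $[x_1x_2]$ is constant by~(M3). For a cubical map~$\phi$ between magmas we put
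\begin{align*}
c_\phi(x,y)&=[\phi x_1\,\phi(x_2y)]\colon\phi(xy)\to\phi x\,\phi y,\\
c'_\phi(x,y)&=[\phi(xy_1)\,\phi y_2]\colon\phi x\,\phi y\to\phi(xy).
\end{align*}

Let $\mathcal G$ be any class of edges in magmas. Let $\mathcal E$ consist of the images under cubical maps of invertible edges, members of~$\mathcal G$, and edges $A(x,y,z)$ and $c_\phi(x,y)$. Identify two edges from $a$ to~$b$ if they are joined in $X(a,b)$ by a zigzag of members of~$\mathcal E$. Composition with a fixed edge is a cubical map between homs, so this is a congruence. Because of $A$ and~$c_\phi$, the quotient is a category~$h_{\mathcal G}X$ and every cubical map induces a functor.

\begin{proposition} \label{coind}
Suppose that the members of~$\mathcal G$ are isomorphisms in the categories~$h_{\mathcal G}X$. Then the members of~$\mathcal E$ are invertible, and the invertible edges are those representing isomorphisms. The edges $c_{\id}$ and~$c'_{\id}$ represent identities.
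\end{proposition}

\begin{proof}
We calculate in the categories~$h_{\mathcal G}$ of the homs. By~(M4),
$$(\Gamma^+x,G(x,y))\,(G'(x,y),\Gamma^-y)=\tau_{xy}$$
in~$M_2$. Applying the functor induced by $(z_1,z_2)\mapsto\phi z_1\,\phi z_2$ gives $c_\phi c'_\phi=1$.

In $M_2\times M_2$ we have $(1,\tau_y)(\tau_x,1)=(\tau_x,1)(1,\tau_y)$, so every expression with two split variables gives a commutative square. The expression $\phi x_1(\phi(x_2y_1)\,\phi y_2)$ gives
$$c'_\phi(x,y)\,c_\phi(x,y)=c_{\id}(\phi x,\phi y).$$
For $\phi=\id$ we get $c'=c'cc'=cc'=1$, and so $c=1$. Hence $c_\phi$ is an isomorphism for every~$\phi$.

The expressions $x_1((x_2y_1)(y_2z))$ and $((xy_1)(y_2z_1))z_2$ each give a square in which one of the two paths consists of images of $c_{\id}$ or~$c'_{\id}$. These squares read
$$A(x,y,z)\,[x_1((x_2y)z)]=1,\qquad[(x(yz_1))z_2]\,A(x,y,z)=1,$$
so $A(x,y,z)$ is an isomorphism. Invertible edges are isomorphisms by definition. Therefore all members of~$\mathcal E$ are isomorphisms.

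Now let $e$ represent an isomorphism, with inverse~$e'$. The vertices $ee'$ and~$1$ of the hom are joined by a zigzag of isomorphisms, hence by a single edge $ee'\to1$ representing an isomorphism. The same holds for~$e'e$. The edges representing isomorphisms thus have the property in Definition~\ref{inv}, so they are invertible.
\end{proof}

Taking $\mathcal G$ empty gives the \emph{homotopy category}~$hX$. We call parallel edges \emph{equivalent} if they are equal in~$hX$. Cubical maps induce functors and preserve invertible edges. If one of $x,y,z$ is constant, then $A(x,y,z)$ is $c_{\id}$, $c'_{\id}$ or constant, so it is equivalent to~$1$.

The associator is natural in $x$ and in~$z$, by commutative squares in the product of~$M_2$ with a hom. It follows that composition with an invertible edge induces equivalences between the homotopy categories of homs.

Let $b/X$ and $X/c$ be the fibres over vertices $b$ and~$c$ of the source and target homomorphisms $PX\to X$.

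\begin{proposition} \label{slice}
If $v\colon b\to c$ is invertible, then $\Gamma^+v\colon1\to v$ is invertible in~$b/X$ and $\Gamma^-v\colon v\to1$ is invertible in~$X/c$. Hence $G'(x,v)$ and $G(v,y)$ are invertible in~$PX$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ consist of all these edges $\Gamma^\pm v$. By Proposition~\ref{coind} it suffices to show that they are isomorphisms in~$h_{\mathcal G}$. We treat~$\Gamma^+v$; the other case is dual.

Let $\eta\colon w\to w'$ be invertible in a hom $X(b,d)$. The formula $\sigma\mapsto\Gamma^+\partial_1^-\sigma\circ_1\sigma$ defines a cubical map
$$X(b,d)/w'\to(b/X)(1,w').$$
Applying it to the member $\Gamma^-\eta$ of~$\mathcal G$ shows that $(\Gamma^+w)\eta=\Gamma^+w'$ in $h_{\mathcal G}(b/X)$. Now take an inverse~$\bar v$ and an invertible $\eta\colon v\bar v\to1$. By~(M4),
$$(\Gamma^+v)\,G'(v,\bar v)\,\eta=\Gamma^+(v\bar v)\,\eta=1.$$
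Thus $\Gamma^+v$ is a split monomorphism and $G'(v,\bar v)$ is a split epimorphism. But $G'(v,\bar v)$ is the image of the split monomorphism~$\Gamma^+\bar v$ under composition with~$v$, which is a cubical map. It is therefore an isomorphism, and so is~$\Gamma^+v$. The last statement follows by composing with $x$ or~$y$.
\end{proof}

\begin{definition}
A homomorphism $p\colon Y\to Z$ is a \emph{fibration} if it and all the maps that it induces on iterated homs give isofibrations of homotopy categories.
\end{definition}

If $p$ is a fibration and $pe$ is equivalent to~$e_0$, then $e$ is equivalent to an edge lying exactly over~$e_0$. In particular invertible edges have exact invertible lifts. Fibrations are closed under composition.

\begin{proposition} \label{pullback}
Let $p\colon Y\to Z$ be a fibration and $q\colon Y'\to Z$ a homomorphism. An edge of $Y\times_ZY'$ is invertible if its two components are invertible. Hence pullbacks of fibrations are fibrations, and an edge in a fibre of~$p$ is invertible there if it is invertible in~$Y$.
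\end{proposition}

\begin{proof}
Let $(e,e')$ have invertible components, and choose invertible edges $\eta_0\colon ef_0\to1$ and $\eta'\colon e'f'\to1$. Composition with~$pe$ is fully faithful on the homotopy categories of homs. There is therefore an isomorphism $pf_0\to qf'$ under which $p\eta_0$ corresponds to~$q\eta'$. Lift it to an invertible edge $f_0\to f$. Then $\eta_0$ corresponds to an invertible $\eta\colon ef\to1$ with $p\eta$ equivalent to~$q\eta'$, and we can arrange that $p\eta=q\eta'$.

Now $(\eta,\eta')\colon(e,e')(f,f')\to1$ has invertible components in a pullback of homs along a fibration. The other inverse is treated in the same way, so edges of this kind have the property in Definition~\ref{inv}.
\end{proof}

\section{Homotopies between cubes} \label{S4}

A square~$\alpha$ with boundary $f,g,u,v$ folds to an edge $\psi\alpha\colon fv\to ug$ of a hom. In the other direction, an edge $\sigma\colon fv\to ug$ gives a square
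$$\chi\sigma=(G'(f,v)\circ_1\sigma)\circ_1G(u,g)$$
with that boundary. When $f$ and~$g$ are constant we get the \emph{rotation} of $\sigma\colon v\to u$,
$$R\sigma=(\Gamma^+v\circ_1\sigma)\circ_1\Gamma^-u.$$
This is an edge from $u$ to~$v$ in direction~$2$, and $R\epsilon_1v=\epsilon_2v$.

The $n$-cubes of~$X$ are the vertices of $X^{i,n-i}$ for each \emph{position}~$i$ with $0\leq i\leq n$. We call the extra variables of a cube of this magma its \emph{parameters}. For a subcomplex $K\subset\square^n$, taking the limit over the faces of~$K$ gives a magma~$X_i^K$ whose vertices are the maps $K\to X$.

Let $0\leq l\leq i\leq r\leq n$. Call a face \emph{fixed} if its word has a sign in one of the places $l+1,\ldots,r$, and prescribe a map to~$X$ on the fixed faces of~$K$. Let $F(K)\subset X_i^K$ be the fibre over this map. When $l=0$ and $r=n$ the prescribed map on~$\square^n$ is a shell~$s$, and we write $F_i(s)$ for the magma $F(\square^n)$ of its fillers.

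\begin{theorem} \label{hep}
The restriction $F(\square^n)\to F(\partial\square^n)$ is a fibration.
\end{theorem}

A hom of $F(K)$ is again a magma of this kind: insert a new variable after the $i$th and include its two faces among the fixed ones. In Theorem~\ref{hep} and in the next result it is therefore enough to lift isomorphisms of homotopy categories.

\begin{proposition} \label{facet}
Suppose that $r<n$ and that $K$ contains the two facets $K^\pm$ in direction $r+1$. Then $F(K)\to F(K^-)\times F(K^+)$ is a fibration.
\end{proposition}

\begin{proof}
We may move one facet at a time, say~$K^+$. Put $Z=F(K^+)$, and let $x$ be a vertex of $F(K)$ with restriction~$\rho$. A cube~$\sigma$ of~$PZ$ has a variable~$t$ just after the parameters, and its fixed faces are constant in~$t$. By $r-i$ rotations we move~$t$ past the variables $i+1,\ldots,r$. The fixed faces stay constant in~$t$, and each rotation exchanges the two ends.

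Let $S$ be $\rho/Z$ or $Z/\rho$ according as $r-i$ is even or odd. The formula
$$\sigma\mapsto x\circ_{r+1}R^{r-i}\sigma,$$
applied on the faces where variable $r+1$ is free, defines a cubical map $S\to F(K)$; the fixed faces are unchanged by~(M2). This map sends the vertex~$1$ to~$x$, is constant over $F(K^-)$, and covers the projection $S\to Z$. An invertible edge~$\nu$ leaving~$\rho$, or entering~$\rho$ in the odd case, is therefore covered by the image of~$\Gamma^\pm\nu$. That image is invertible by Proposition~\ref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hep} when $l=0$]
We use downward induction on~$r$. For $r=n$ the target is a point. Otherwise both magmas fibre over $Z=F(K^-)\times F(K^+)$ by Proposition~\ref{facet}. Given an invertible edge~$e$ of $F(\partial\square^n)$ and a lift of its source, lift the image of~$e$ in~$Z$ to $F(\square^n)$. After dividing~$e$ by the boundary of this lift we may assume that $e$ lies over an identity of~$hZ$, and then that it is an invertible edge in a fibre over~$Z$. On these fibres the restriction is the map in the theorem with $r+1$ in place of~$r$.
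\end{proof}

This covers position~$0$, which is all that is used in the next two proofs. We write $x\approx y$ if $x$ and~$y$ have the same shell~$s$ and are isomorphic in $hF_0(s)$. This relation respects compositions, since composition with a fixed cube is a cubical map.

\begin{proposition} \label{squares}
For squares $\alpha,\alpha'$ and for edges $\sigma,\sigma'$ of a hom, we have
\begin{gather*}
\chi\psi\alpha\approx\alpha,\qquad\psi\chi\sigma\approx\sigma,\qquad
R(\sigma\circ_1\sigma')\approx R\sigma'\circ_2R\sigma,\\
\psi(\alpha\circ_1\alpha')\approx\{\psi\alpha\circ_2\epsilon_1v'\}\circ_1\{\epsilon_1u\circ_2\psi\alpha'\},\\
\psi(\alpha\circ_2\alpha')\approx\{\epsilon_1f\circ_2\psi\alpha'\}\circ_1\{\psi\alpha\circ_2\epsilon_1g'\}.
\end{gather*}
Here primes refer to the boundary of~$\alpha'$, and braces indicate a suitable rebracketing of a fourfold $\circ_2$-composite.
\end{proposition}

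\begin{proof}
For the composition map $\phi\colon PX\times_XPX\to PX$, the edge~$c_\phi$ joins the two composites of a $2\times2$ array of squares. Its images under $PX\to X\times X$ are instances of~$c_{\id}$. They are equivalent to~$1$ and the map is a fibration, so the interchange law for squares holds up to~$\approx$. In the same way, a triple $\circ_1$-composite of squares is associative up to~$\approx$ if one of the three lower sides and one of the three upper sides are constant.

Put $\beta=\Gamma^+u\circ_2\alpha$. Interchange and (M3) give $G'(f,v)\circ_1\psi\alpha\approx\beta$ and $\beta\circ_1G(u,g)\approx\alpha$, which is the first relation.

For the third, let $\sigma\colon x\to y$ and $\sigma'\colon y\to z$, and put $B=\Gamma^+x\circ_1\sigma$ and $C=\sigma'\circ_1\Gamma^-z$. Writing $1$ also for a totally constant square, we get
\begin{align*}
R\sigma'\circ_2R\sigma
&\approx(1\circ_1(\Gamma^+y\circ_1C))\circ_2(B\circ_1(\Gamma^-y\circ_11))\\
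&\approx B\circ_1(\epsilon_1y\circ_1C)\approx R(\sigma\circ_1\sigma').
\end{align*}

The other relations come from the following factorisations in $M_3$ and~$M_5$:
\begin{align*}
(\Gamma^+u,\chi\sigma,\Gamma^-v)&=\bigl((1,G'(f,v),\Gamma^-v)(1,\sigma,1)\bigr)(\Gamma^+u,G(u,g),1),\\
(\Gamma^+(uu'),\alpha\circ_1\alpha',\Gamma^-(vv'))&=(\Gamma^+u,\alpha,G(v,v'))(G'(u,u'),\alpha',\Gamma^-v'),\\
(\Gamma^+u,\alpha,\epsilon_2v,\alpha',\Gamma^-v')&=(1,\epsilon_1f,\Gamma^+v,\alpha',\Gamma^-v')(\Gamma^+u,\alpha,\Gamma^-v,\epsilon_1g',1).
\end{align*}
Apply the functors induced by $(z_1z_2)z_3$ and $(z_1((z_2z_3)z_4))z_5$. In the first line the outer factors become $c'_{\id}$ and~$c_{\id}$, which are equivalent to~$1$.
\end{proof}

We choose edges realising these relations once and for all, in the free magmas on the given squares. We do the same for rebracketings of paths. The resulting edges are \emph{natural}, meaning that they are preserved by homomorphisms.

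\begin{proposition} \label{mirror}
Rotation takes invertible edges of $F_0(s)$ to invertible edges of $F_1(s)$. Invertibility and equivalence of edges are unchanged by reversal and reflection.
\end{proposition}

\begin{proof}
Let $s$ have dimension $m+1$, and let $p$ be the boundary restriction on~$X^{0,m}$. Let $\sigma\colon x\to y$ and~$\sigma'$ be inverse edges of $F_0(s)$. They are squares of~$X^{0,m}$ lying over~$\epsilon_1px$. Put $\rho=R\sigma'\circ_2R\sigma$, and let $H(\sigma,\sigma')\colon R(\sigma\sigma')\to\rho$ be the natural edge from Proposition~\ref{squares}.

By naturality it has the same image under~$p$ as the loop $\rho\circ_2H(\epsilon_1x,\epsilon_1x)$ at~$\rho$. Dividing by this loop and using Theorem~\ref{hep} with $r=2$, we get
$$\rho\approx R(\sigma\sigma')\approx R\epsilon_1x=\epsilon_2x$$
as $(m+2)$-cubes of~$X$. So there is an invertible edge $\beta\colon\epsilon_2x\to\rho$ in $F_0(s')$, where $s'$ is the shell of~$\epsilon_2x$. Then $R\beta$ is an edge $\rho\to1$ in $F_1(s')=F_1(s)(x,x)$. The same applies to the other composite. Thus rotations of invertible edges have the property in Definition~\ref{inv}.

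The homs of the reflection of~$X$ are the reflections of the magmas $F_1(s)$ with $m=0$. Rotating the witnesses therefore shows, by Definition~\ref{inv} again, that edges invertible in~$X$ are invertible in its reflection. It then shows that equivalent edges stay equivalent. The converses hold because reflection is an involution. The case of reversal is immediate from Proposition~\ref{coind}.
\end{proof}

Proposition~\ref{facet} now holds also for the facets in direction~$l$. The induction above, applied to $l$ as well as to~$r$, completes the proof of Theorem~\ref{hep}. By attaching one face at a time and using Proposition~\ref{pullback}, we get the following consequence.

\begin{proposition} \label{facewise}
For $K'\subset K\subset\square^n$ the restriction $X_i^K\to X_i^{K'}$ is a fibration. An edge of~$X_i^K$ is invertible if its restriction to each face is invertible.
\end{proposition}

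\begin{proposition} \label{position}
Two edges of a magma~$Y$ are isomorphic in $hPY$ if and only if they are isomorphic as arrows of~$hY$. Isomorphism of $n$-cubes in $hX^{i,n-i}$ is independent of~$i$, and so is isomorphism in $hF_i(s)$.
\end{proposition}

\begin{proof}
In $hPY$ we have $\alpha=G'(f,v)\,(\psi\alpha)\,G(u,g)$. If $\alpha$ is invertible then so are $u$ and~$v$, and hence so is~$\psi\alpha$ by Proposition~\ref{slice}. It is then invertible in the hom, so $fv=ug$ in~$hY$. Conversely, invertible edges $u$, $v$ and $\sigma\colon fv\to ug$ give an invertible~$\chi\sigma$.

By reflection the same criterion holds for~$Y^{1,0}$. Taking $Y=X^{i,n-i-1}$ compares positions $i$ and $i+1$. For the last statement, invertibility in $F_i(s)$ is the same as invertibility in $X^{i,n-i}$. Rotation in~$Y$ therefore takes invertible edges of $F_i(s)$ to invertible edges of $F_{i+1}(s)$, and reflection gives the other direction.
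\end{proof}

We call cubes \emph{homotopic} if they are isomorphic in $hX^{i,n-i}$. Invertibility as an edge of~$X^{i,j}$ is invariant under homotopy, and an invertible edge is homotopic to a constant one.

\section{From omega-magmas to comical sets} \label{S5}

\begin{proposition} \label{thin}
The thin cubes form the smallest class containing the degenerate cubes and closed under composition and homotopy. They are preserved by cubical maps.
\end{proposition}

\begin{proof}
An $(n+1)$-cube~$x$ with $n>0$ is thin if and only if $\psi_nx$ is a thin $n$-cube of~$PX$. The inductions below are on~$n$, for all magmas at once.

(a) Thinness is invariant under homotopy, because $\Psi$ is a cubical self-map of~$X^{0,n}$. The cubes $\epsilon_jx$ are thin by~\eqref{folddeg}. A cube of $PX\times_XPX$ is thin if its components are thin, by Propositions \ref{pullback} and~\ref{facewise}.

(b) For a cubical map~$\phi$, the cubes $\phi\psi_nx$ and $\psi_n\phi x$ are homotopic. By induction, $\phi$ preserves thinness. In particular the $\circ_{n+1}$-composite of two thin $n$-cubes of~$PX$ is thin in~$PX$.

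(c) Composites of thin edges are thin. Let $x$ and~$y$ be thin $(n+1)$-cubes. If $k<n$, then $\psi_n(x\circ_ky)$ is homotopic to $\psi_nx\circ_k\psi_ny$, because $\psi_n$ is given by a cubical self-map of~$X^{0,2}$. If $k$ is $n$ or $n+1$, then Proposition~\ref{squares} makes it homotopic to a $\circ_n$-composite of two cubes, and these are thin in~$PX$ by (a) and~(b). In each case $x\circ_ky$ is thin by induction.

(d) A thin cube~$w$ which is an edge of some $F_0(s)$ is an invertible edge. Indeed $\psi_1$ fixes such cubes, and each $\psi_j$ with $j>1$ acts by a cubical map between magmas~$F_0$. This map reflects invertibility, because $\chi$ is also cubical and $\chi\psi_jw$ is homotopic to~$w$.

(e) Connections are thin. For an $(n+1)$-cube $\Gamma_j^\alpha z$ this follows from~\eqref{folddeg} if $j=n$, and from induction if $j<n-1$. Let $j=n-1$ and $\alpha=-$, and display the last three variables $r,s,t$. With $u=z(-,0)$ and $v=z(-,1)$, the cube $\psi_n\Gamma_j^-z$ is the composite in direction~$t$ of
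$$w=u(r\vee(s\wedge t)),\qquad z(r\vee s,t),\qquad v(r\vee s\vee t).$$
The last two are thin in~$PX$ by induction. By~(b), it remains to show that $w$ is thin in~$PX$.

Now $\psi_{n-1}w$ is the composite in direction~$s$ of $u(r\wedge s)$, $w$ and $u(r\vee s\vee t)$. As $3$-cubes of~$X^{n-2,0}$ these lie in the images of $\epsilon_3$, $\Gamma_2^+$ and~$\Gamma_2^-$, so their composite is thin there. Its faces in directions $s$ and~$t$ are constant in~$r$, by \eqref{faces} and~\eqref{folddeg}. By~(d) it is homotopic to a cube constant in~$r$. It is therefore a thin $(n-1)$-cube of~$PPX$, as required. For $\alpha=+$ the same argument applies to $v(r\wedge(s\vee t))$.

Finally, $x$ is homotopic to $\chi\psi_jx$, which is a composite of~$\psi_jx$ with degenerate cubes. If $x$ is thin then $\Psi x$ is homotopic to a degenerate cube. So every thin cube lies in the smallest class described.
\end{proof}

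It follows that thinness is unchanged by reversal and reflection.

\begin{proposition} \label{pointwise}
An edge~$w$ of~$X^{i,j}$ is invertible if and only if all its faces with a star in place $i+1$, including $w$ itself, are thin.
\end{proposition}

\begin{proof}
If $w$ is invertible then so are these faces, and they are homotopic to constant edges. For the converse we use induction on $i+j$. The boundary of~$w$ is invertible by Proposition~\ref{facewise}, so it lifts to an invertible edge with the same source as~$w$. Dividing by that lift, and passing to an equivalent edge, we may assume that $w$ is a thin edge of some $F_i(s)$. Then $\psi_1\ldots\psi_iw$ is a thin edge of $F_0(s)$, so it is invertible by step~(d) above. Rotation preserves invertibility and undoes each of these foldings up to homotopy. Hence $w$ is invertible.
\end{proof}

An \emph{operation} on a shell~$s$ is a sequence of compositions with fixed thin cubes. It determines a new shell~$\theta s$, even if $s$ has no filler, and a cubical map $\theta\colon F_0(s)\to F_0(\theta s)$. Examples are $\psi_j$, $\chi$ and~$R$, applied in two adjacent directions. We call $\theta$ \emph{reversible} if it is bijective on $\approx$-classes of fillers, and if a filler~$z$ is thin whenever $\theta z$ is thin.

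Two operations are \emph{homotopic} if, in some position, there is an invertible edge~$e$ from the shell~$\theta s$ to the shell~$\theta's$ which is covered by an invertible edge $\theta z\to\theta'z$ for every filler~$z$. The relations of Proposition~\ref{squares} and all rebracketings, applied in a magma~$X^{i,j}$, give homotopies of operations. Indeed the boundaries of the chosen edges depend only on~$s$, by naturality, and they are invertible by Proposition~\ref{facewise}.

\begin{proposition} \label{reversible}
An operation homotopic to a reversible one is reversible. The operations $\psi_j$, $\chi$ and~$R$ are reversible.
\end{proposition}

\begin{proof}
By Theorem~\ref{hep} and Proposition~\ref{position}, lifting~$e$ gives a bijection between the $\approx$-classes of fillers of its two ends. This bijection preserves thinness, and the first statement follows. The operations $\chi\psi_j$ and $\psi_j\chi$ are homotopic to identities, so the two-out-of-six property for bijections gives the second.
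\end{proof}

The next result is proved in Section~\ref{S8}.

\begin{theorem} \label{cancel}
If the $(k,+)$-critical faces of~$w$, including $w$ itself, are thin, then $z\mapsto z\circ_kw$ is reversible on every shell for which it is defined. If the $(k,-)$-critical faces are thin, the same holds for $z\mapsto w\circ_kz$.
\end{theorem}

\begin{theorem} \label{boxes}
Every admissible box~$b$ in a magma has a thin filler. If all the facets of~$b$ are thin, then the remaining facet of any thin filler is thin.
\end{theorem}

\begin{proof}
Let $b$ be opposite~$\partial_k^\gamma$, with facets~$b_i^\alpha$. It determines the shell of the missing facet~$\rho$. For $j\geq k-1$, the formulae~\eqref{faces} define a box~$\psi_jb$ and express its missing facet as an operation~$\theta$ on~$\rho$:
$$\begin{array}{l|l|l|l}
&\psi_jb\text{ is opposite}&\theta\rho\ (\gamma=-)&\theta\rho\ (\gamma=+)\\ \hline
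j>k&\partial_k^\gamma&\psi_{j-1}\rho&\psi_{j-1}\rho\\
j=k&\partial_k^\gamma&\rho\circ_kb_{k+1}^+&b_{k+1}^-\circ_k\rho\\
j=k-1&\partial_{k-1}^{-\gamma}&\rho\circ_{k-1}b_{k-1}^+&b_{k-1}^-\circ_{k-1}\rho
\end{array}$$
The critical faces of the facets in this table are critical faces of~$b$. So $\theta$ is reversible, by Proposition~\ref{reversible} and Theorem~\ref{cancel}.

The box $\psi_jb$ is admissible. To see this, consider the letters of a critical word in places $j$ and $j+1$. If they are $**$, the face is the folding of a critical face of~$b$. If they are $*\beta$, it is degenerate. The other cases occur only for $j>k$. The letters $\beta\beta$ give a critical face of~$b$. The letters $\beta*$ give a composite of the faces of~$b$ with letters $\beta*$ and $*(-\beta)$, and both of these are critical.

Suppose that the theorem holds for~$\psi_jb$, and let $y$ be a thin filler with remaining facet~$\rho'$. Choose $\rho$ with $\theta\rho\approx\rho'$. By Theorem~\ref{hep} we can change $y$ by a homotopy so that $\theta\rho=\rho'$. Since $\psi_j$ is reversible, the shell formed by $b$ and~$\rho$ has a thin filler.

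Suppose also that the facets of~$b$ are thin, and let $x$ be any thin filler. Then $\psi_jx$ is a thin filler of the box~$\psi_jb$, whose facets are thin. Hence $\theta\partial_k^\gamma x$ is thin, and so is~$\partial_k^\gamma x$. Thus the theorem holds for~$b$.

Applying $\psi_{n-1},\ldots,\psi_1$ in turn, we are reduced to a box opposite~$\partial_1^\gamma$ whose facets in directions $i>1$ are constant in direction~$1$. It has the filler $\epsilon_1b_1^{-\gamma}$. Any thin filler is an invertible edge by Proposition~\ref{pointwise}, so its two ends are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Comical boxes are admissible, so only saturation remains. A map to~$X$ from the domain of one of the pushout products gives a map $L\to X^{i,j}$. By Proposition~\ref{pointwise} the marked edges become invertible, and so do the foldings of the two squares. In $hX^{i,j}$ the squares therefore commute, and $e''e$ and $ee'$ are isomorphisms. Hence $e$, $e'$ and~$e''$ are invertible, and the corresponding cubes of~$X$ are thin.
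\end{proof}

\section{From comical sets to omega-magmas} \label{S6}

Let $E$ be a non-empty cubical set in which every shell has a non-degenerate filler; it can be built by repeatedly attaching new fillers. Mark all its cubes of positive dimension. For a comical set~$K$ put $K'=K\times E$. The projection $K'\to K$ is a trivial fibration, so $K'$ is comical, and it is saturated or $n$-trivial if $K$ is. We will choose composites in~$K'$ together with witnesses.

The cubes of $I=\square^1$ are certain monotone Boolean functions. Let $N$ be the cubical set of all monotone Boolean functions, and put
$$D=\{(f,g)\in I\times I:f\leq g\},\qquad J=\{(f,g)\in D:f=0\text{ or }g=1\}.$$
Thus $J$ is the path with edges $(0,s)$ and $(s,1)$, and $D$ also contains the long edge $(s,s)$. In these cubical sets we mark the degenerate edges and all cubes of dimension at least~$2$.

\begin{proposition} \label{anodyne}
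The inclusions $I\to N$ and $J\to D$ are trivial cofibrations.
\end{proposition}

\begin{proof}
With a new first variable~$r$, define cones by $Cf=r\vee f$ and $C(f,g)=(f,r\vee g)$. In either case the subobject is closed under~$C$ and contains every $\partial_1^+Cz$. We also have $\partial_1^-Cz=z$ and $CCz=\Gamma_1^-Cz$.

Let $S$ be the set of non-degenerate cubes outside the subobject which are not cones. For $z\in S$ the cone~$Cz$ is non-degenerate. Indeed a degeneracy or connection not involving~$r$ would make $z$ degenerate, $\epsilon_1$ or~$\Gamma_1^+$ would put $z$ in the subobject, and $\Gamma_1^-$ would make $z$ a cone. So the non-degenerate cubes outside the subobject fall into pairs $z,Cz$ with $z\in S$.

Attach these pairs in order of dimension. Each step fills a box opposite~$\partial_1^-$, which is comical because the edge $*{+}\ldots{+}$ is constant. If $z$ has dimension at least~$2$, its marking is then forced by the second property of comical sets.
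\end{proof}

For each cube~$v$ of~$K'$ and each direction~$k$ we choose an extension
$$e_v\colon\square^{k-1}\otimes N\otimes\square^{n-k}\to K'$$
compatible with substitution of cubical operators. Thus the choice commutes with operators in the other variables, $e_v$ is constant on~$N$ if $v$ is constant in direction~$k$, and for $v=v_0(s\vee t)$, with $s$ the chosen variable, we have $e_v(f,t)=e_{v_0}(f\vee t)$. The other adjacent connections are treated likewise. The choice is made by induction on dimension. For degenerate~$v$ it is determined by the Eilenberg--Zilber lemma. For non-degenerate~$v$ we extend the choices on its faces, using Proposition~\ref{anodyne} and Theorem~\ref{known}.

Consider a pair $(x,y)$ of $n$-cubes composable in direction~$k$. We call that variable~$s$ and call the others \emph{outer}. The pair is \emph{trivial} if $x$ or~$y$ is constant in~$s$. A \emph{witness} is a map
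$$W\colon\square^{k-1}\otimes D\otimes\square^{n-k}\to K'$$
with $W(0,s)=x$ and $W(s,1)=y$, where outer variables are suppressed.

\begin{proposition} \label{witness}
Witnesses can be chosen for all pairs so that the following hold.
\begin{enumerate}
\item[(W1)] The choice commutes with outer faces, degeneracies and connections.
\item[(W2)] If $y$ is constant in~$s$ then $W(f,g)=x(g)$. If $x$ is constant in~$s$ then $W(f,g)=y(f)$.
\item[(W3)] Let $V$ be the witness of a pair $(p,q)$, let $v$ be a cube, and let $r$ be a new variable just before or just after~$s$. Each map in the following table is the witness of the pair shown.
\item[(W4)] For a non-trivial pair, $W(s,s)$ is not constant in~$s$.
\end{enumerate}
$$\begin{array}{l|l|l|l|l|l}
&W(f,g)&x&y&r=0&r=1\\ \hline
A^-&V(f,r\vee g)&p(r\vee s)&q(s)&&x\\
A^+&V(r\wedge f,g)&p(s)&q(r\wedge s)&y&\\
T^-&V(r\vee f,r\vee g)&V(r,r\vee s)&q(r\vee s)&&x,y\\
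T^+&V(r\wedge f,r\wedge g)&p(r\wedge s)&V(r\wedge s,r)&x,y&\\
C&e_v(f\vee(r\wedge g))&v(r\wedge s)&v(r\vee s)&x&y
\end{array}$$
\end{proposition}

When $(x,y)$ is non-trivial, the last two columns list exactly which of $x$ and~$y$ become constant in~$s$ on the faces $r=0$ and $r=1$.

\begin{proof}
We use induction on dimension. A \emph{candidate} for a pair is a witness prescribed by (W2), by a row of the table, or by an outer degeneracy or connection. By inspection and induction, the outer faces of a candidate are the witnesses already chosen. We claim that a pair has at most one candidate. For a trivial pair every prescription reduces to~(W2), so let the pair be non-trivial.

We use two observations. First, a cube of both forms $z(r\vee s,t)$ and $z'(r,s\wedge t)$ is constant in $r,s,t$. Indeed it equals both $z_0(r\vee(s\wedge t))$ and $z_0((r\vee s)\wedge t)$ with $z_0=z(-,1)$, and we can put $t=0$. The same holds with $\vee$ and~$\wedge$ exchanged.

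Second, each candidate~$W$ not of type~$C$ satisfies $W=W\rho$ for an evident retraction~$\rho$ onto an outer face; for~$A^-$ it is $(r,f,g)\mapsto(0,f,r\vee g)$. Two such candidates agree on outer faces, so $W=W\rho\rho'\rho$ and $W'=W\rho\rho'$. They are therefore equal if $\rho\rho'\rho=\rho\rho'$, and in particular if $\rho$ and~$\rho'$ commute.

Two candidates coming from outer operators agree, by the Eilenberg--Zilber lemma on each side of~$s$. Next compare a row of the table with an outer operator. If the operator does not involve~$r$, then the retractions commute, or in row~$C$ we use the compatibility of~$e_v$. The pair cannot be constant in~$r$, by the last two columns. If the operator is a connection involving~$r$, then the first observation excludes row~$C$ and shows that the connection has the sign of the row. In that case $\rho\rho'\rho=\rho\rho'$ by associativity of $\vee$ or~$\wedge$.

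Now compare two rows. If their new variables are on the same side of~$s$, then the last two columns determine the row, and $(p,q)$ or~$v$ is recovered as a face. Suppose instead that the variables are $r,s,t$ in this order. The first observation excludes $A^\alpha$ with~$T^{-\alpha}$, and $A^\alpha$ with~$C$. The retractions commute for $A^\alpha$ with~$A^\beta$, for $A^\alpha$ with~$T^\alpha$, and for $T^\alpha$ with~$T^\alpha$. Up to symmetry three cases remain.

For $C$ and~$T^-$, comparing the formulae for~$y$ gives $v(s,t)=v_0(s\vee t)$. Both candidates are then $e_{v_0}(f\vee(r\wedge g)\vee t)$.

For $C$ and~$C$ we have $v(r\wedge s,t)=v(r,s\wedge t)$ and $v(r\vee s,t)=v(r,s\vee t)$. The first equation makes $v(0,t)$ constant, and the second gives $v(s,t)=v(0,s\vee t)$. So the pair is trivial, contrary to assumption.

For $T^+$ and~$T^-$, let $V$ and $(p,q)$ refer to~$T^-$. Because of~$T^+$, the cube $x(r,0,t)$ equals $x(0,1,t)=q(0,t)$, and $y(0,s,0)=q(0,s)$ is constant in~$s$. So $x(r,0,t)=V(t,t)$ is constant in~$t$. By~(W4) the pair $(p,q)$ is trivial, and then so is $(x,y)$. This proves the claim.

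If there is a candidate, we choose it. Condition~(W4) holds for it, because $W(s,s)$ has an outer face which is not constant in~$s$. If there is none, we extend the pair and the witnesses of its outer faces, using Proposition~\ref{anodyne} and Theorem~\ref{known}. In the factor~$E$ we first give $W(s,s)$ a non-degenerate value and then extend arbitrarily. This ensures~(W4).
\end{proof}

\begin{theorem} \label{converse}
The formula $x\circ_ky=W(s,s)$ makes $K'$ an $\omega$-magma in which composites of marked cubes are marked.
\end{theorem}

\begin{proof}
Laws (M1), (M2) and~(M3) come from (W1), (W2) and row~$C$. Rows $A^-$ and~$A^+$ identify $V(r,r\vee s)$ and $V(r\wedge s,r)$ with the bracketed composites in~(M4), and rows $T^-$ and~$T^+$ then give those laws. The $(n+1)$-cube $W(s,r\vee s)$, with $r$ before~$s$, is $(k,-)$-comical. Its facet~$\partial_k^-$ is $x\circ_ky$, and its other facets are $x$, $y$ and marked cubes.
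\end{proof}

\section{The equivalence} \label{S7}

Give $K'$ the structure of Theorem~\ref{converse}. By Theorem~\ref{known}, each $F_0(s)$, with the marking inherited from~$K'$, is a fibre of a fibration of marked cubical sets. It is therefore comical, and it is saturated if $K$ is saturated.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Let $e$ be a marked edge of some $F_0(s)$. Filling comical $2$-boxes gives marked squares in which one path is constant and the other is $(e,e')$ or $(e'',e)$. Their foldings are marked edges $ee'\to1$ and $e''e\to1$ in homs, and these homs are again magmas~$F_0$. By Definition~\ref{inv}, all such edges~$e$ are invertible. If $x$ is any marked cube then $\Psi x$ is such an edge, so $x$ is thin.

Now let $K$ be saturated and $n$-trivial. We show that thin $m$-cubes are marked, by downward induction starting from $m>n$. If $x$ is thin then $\Psi x$ is invertible in some $F_0(s)$. Applying $\chi$ to its witnesses gives two squares forming a diagram of shape~$L$ with $e=\Psi x$. They are thin $(m+1)$-cubes, so they are marked, and saturation shows that $\Psi x$ is marked.

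It remains to show that an $m$-cube~$y$ is marked if $\psi_jy$ is marked. Certainly $\chi\psi_jy$ is marked. Let $H$ be the natural edge joining it to~$y$. By (M1) and~(M4), every cube in the free magma on~$\square^2$ is an iterated composite of cubes of~$\square^2$, and in dimension~$3$ these are degenerate. Hence each face of~$H$ with a star in place~$j$ is degenerate or a composite of degenerate cubes. So $H$ is $(j,\gamma)$-comical for both signs, and all its facets other than~$y$ are marked. Therefore $y$ is marked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
By~(i), marking the thin cubes is a full and faithful functor from $n$-trivial $\omega$-magmas and cubical maps to saturated $n$-trivial comical sets. By~(ii), the functor $K\mapsto K\times E$ takes values in its image. The natural weak equivalence $K\times E\to K$ shows that the two categories have equivalent $\infty$-categorical localisations.

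The trivial fibration $K'\to K$ has a section, so every comical set is a retract of an $\omega$-magma. Conversely, let $i\colon K\to X$ be a cubical map to an $\omega$-magma with a retraction~$p$, and mark $x$ when $ix$ is thin. The cubical map~$ip$ preserves thinness, so $K$ is a retract of~$X$ as a marked cubical set. It is therefore comical.
\end{proof}

\section{Proof of Theorem \ref{cancel}} \label{S8}

We move the direction of composition past the other variables until we are composing with an invertible edge.

For an $n$-cube~$w$ and a direction~$k$, index the faces with a star in place~$k$ by words~$\mu$ of length $n-1$, omitting that star. A \emph{problem} is a quadruple $(w,k,\alpha,B)$, where $B$ is a set of such words, $B$ contains no $(k,\alpha)$-critical word, and the faces of~$w$ not indexed by~$B$ are thin. It is \emph{solved} if composition with~$w$ in direction~$k$ is always reversible; the composition is on the right for $\alpha=+$ and on the left for $\alpha=-$. We must show that every problem is solved.

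\begin{proposition} \label{base}
A problem with $B$ empty is solved.
\end{proposition}

\begin{proof}
By Proposition~\ref{pointwise}, $w$ is an invertible edge of~$X^{k-1,n-k}$. Its inverse~$\bar w$ is thin. The associators and the witnesses of invertibility show that composition with $w$ and then~$\bar w$, or in the other order, is homotopic to the identity.
\end{proof}

Call a place \emph{settled} for~$B$ if changing a sign in that place never affects membership of~$B$.

\begin{proposition} \label{step}
If $k<n$, a problem in direction~$k$ reduces to problems in direction $k+1$ for which place~$k$ is settled. If $k>1$, it reduces to problems in direction $k-1$ for which place $k-1$ is settled. In both cases settled places stay settled.
\end{proposition}

\begin{proof}
By reversal and reflection it suffices to prove the first statement for $\alpha=+$. Fix a shell, and regard its fillers~$z$ and the cube~$w$ as squares of $X^{k-1,n-k-1}$. Put $u=\partial_{k+1}^-z$, which is part of the shell, and put
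$$w_1=\epsilon_k\partial_{k+1}^+w,\qquad w'=\{\epsilon_ku\circ_{k+1}\psi_kw\},\qquad w_2=Rw'.$$
Proposition~\ref{squares} gives homotopies of operations
$$\psi_k(z\circ_kw)\simeq\{\psi_kz\circ_{k+1}w_1\}\circ_kw',\qquad
R(y\circ_kw')\simeq w_2\circ_{k+1}Ry.$$
By Proposition~\ref{reversible}, it is enough that $-\circ_{k+1}w_1$ and $w_2\circ_{k+1}-$ should be reversible. Let $\mu^+$ be~$\mu$ with its $k$th letter replaced by~$+$, and put
$$B_1=\{\mu:\mu_k\neq*,\ \mu^+\in B\},\qquad B_2=\{\mu\in B:\mu_k=*\}.$$
We claim that $(w_1,k+1,+,B_1)$ and $(w_2,k+1,-,B_2)$ are problems.

The face of~$w_1$ indexed by~$\mu$ is degenerate if $\mu_k=*$, and is otherwise the face of~$w$ indexed by~$\mu^+$. The face of~$w_2$ is degenerate if $\mu_k\neq*$, and is otherwise a composite of degenerate cubes with the face of~$w$ indexed by~$\mu$. This gives the thinness conditions.

A $(k+1,+)$-critical word with $\mu_k\neq*$ has $\mu_k=+$ and is $(k,+)$-critical. A $(k+1,-)$-critical word with $\mu_k=*$ is also $(k,+)$-critical. So $B_1$ and~$B_2$ contain no critical words. The assertions about settled places are clear from the definitions of $B_1$ and~$B_2$.
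\end{proof}

Starting from any problem, use Proposition~\ref{step} to move the direction up to~$n$ and then down to~$1$. In the resulting problems every place is settled. Any word can be made critical by changing its signs, so their sets~$B$ are empty. They are solved by Proposition~\ref{base}, and Theorem~\ref{cancel} follows.

\end{document}
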